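\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\En}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\St}{\Sigma_t}

\title[A priori estimates for a charged drop]{A short proof of the a priori estimates for the motion of a charged liquid drop}
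\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the free boundary Euler equations for a charged drop with surface tension in three dimensions. Julin and La Manna proved that a solution stays smooth, with bounds of every order, as long as the surface is a $C^{1,\alpha}$ graph, the velocity is Lipschitz and the normal velocity is bounded in $H^2$. We give a short proof of this theorem, with the same assumptions and the same dependence of the constants. The pressure on the boundary is a smooth function of the flow map in $H^3$. Hence the chain rule controls the error terms of all orders at once, and the energy estimates close in fixed low order spaces. The regularity of the surface needed to start the argument follows from one differential inequality.

\medskip
\noindent\textbf{MSC classes}: 35Q35, 35R35, 76B03, 76B45.
\end{abstract}

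\maketitle
\tableofcontents

\section{Introduction and the main result}

\subsection{State-of-the-art}

A conducting drop is held together by surface tension and pulled apart by its charge. Rayleigh \cite{Ray} found the charge at which the ball loses stability. Strongly charged drops are observed to develop conical tips, named after Taylor \cite{Tay}. It is therefore natural to ask how rough the drop has to become before the flow can break down.

For an uncharged drop the local theory is due to Beyer-G\"unther \cite{BG}, Coutand-Shkoller \cite{CS} and Shatah-Zeng \cite{SZ}, see also Schweizer \cite{Sch}. Breakdown criteria with surface tension for fluids lying below a graph are proved in \cite{PN,LZ}. The charged drop with vorticity was treated by Julin-La Manna \cite{JL}. Their criterion asks only for $C^{1,\alpha}$-regularity of the surface, which is just enough to exclude cones. Their proof takes about eighty pages, many of which are spent on expanding high order material derivatives and estimating the resulting terms. Related energies have since been used by Hao-Luo-Yang \cite{HLY} and, for magnetohydrodynamics, by Luo-Yang \cite{LY}. These two works concern $H^3$ velocities without charge, and they assume Sobolev bounds on the surface which are stronger than a $C^{1,\alpha}$-bound. We are not aware of another proof of the theorem in \cite{JL}, and our aim is to give a simple one.

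\subsection{Statement of the Main Theorem}

Let $\Omega\subset\R^3$ be a smooth bounded domain with boundary $\Sigma$, outer normal $\nu$, second fundamental form $B=\nabla_\tau\nu$ and mean curvature $H=\tr B$. The capacitary potential $U$ equals one on $\overline\Omega$, is harmonic outside and vanishes at infinity. For a fixed $Q\geq0$ we set
\[
\Cp(\Omega)=\frac12\int_{\R^3}|\nabla U|^2\,dx\qquad\text{and}\qquad \rho=-\frac{\sqrt Q}{\Cp(\Omega)}\,\pa_\nu U\quad\text{on }\Sigma,
\]
where $\pa_\nu U$ is taken from outside. With $\D_t=\pa_t+v\cdot\nabla$ the equations are
\begin{equation}\label{system}
\begin{cases}
\D_tv+\nabla p=0,\quad \Div v=0&\text{in }\Omega_t,\\
p=H-\frac12\rho^2&\text{on }\St=\pa\Omega_t,\\
\St\text{ has normal velocity }v_n=v\cdot\nu.
\end{cases}
\end{equation}
Fix $\alpha\in(0,1)$ and a smooth compact surface $\Gamma=\pa G$ with interior and exterior balls of radius $\eta$. We write $\St=\{y+h(y,t)\nu_\Gamma(y):y\in\Gamma\}$ and, as in \cite{JL}, define
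\begin{gather*}
\sigma_T=\eta-\sup_{t<T}\|h\|_{L^\infty(\Gamma)},\qquad
\Lambda_T=\sup_{t<T}\big(\|h\|_{C^{1,\alpha}(\Gamma)}+\|\nabla v\|_{L^\infty(\Omega_t)}+\|v_n\|_{H^2(\St)}\big),\\
\hat E_l(t)=\sum_{k=0}^l\|\D_t^{l+1-k}v\|_{H^{\frac32k}(\Omega_t)}^2+\|v\|^2_{H^{\lfloor\frac32(l+1)\rfloor}(\Omega_t)},\qquad l\geq1.
\end{gather*}
All constants may depend on $\Gamma$, $\eta$, $\alpha$ and $Q$.

\begin{mtheorem}[Julin-La Manna \cite{JL}]
Consider a smooth solution of \eqref{system} on a bounded interval $[0,T)$, whose initial height function satisfies $\sigma_0:=\eta-\|h_0\|_{L^\infty}>0$. If
\begin{equation}\label{apriori}
\Lambda_T\leq M\qquad\text{and}\qquad\sigma_T\geq\frac1M,
\end{equation}
then for every $l\geq1$
\[
\sup_{t<T}\hat E_l(t)\leq C_l,
\]
where $C_l$ depends only on $M$, $l$, $\hat E_l(0)$ and $\max\{T,1\}$. In particular the solution is smooth up to time $T$.

Furthermore, there are $T_0>0$ and $M$, determined by $\sigma_0$, $\|h_0\|_{C^{1,\alpha}(\Gamma)}$, $\|H\|_{H^2(\Sigma_0)}$ and $\|v_0\|_{H^3(\Omega_0)}$, such that \eqref{apriori} holds with $\min\{T,T_0\}$ in place of $T$.
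\end{mtheorem}

\subsection{Overview of the proof and the structure of the paper}

Let $X_j=\D_t^{j-1}v$ be the $j$th time derivative of the particle position. Like \cite{Sch,JL}, we differentiate the equations in time. Three observations make the argument short.

First, the error terms on the boundary need not be computed. The boundary pressure is a function $P$ of the flow map, and a Neumann series shows that $P$ is smooth from $H^3(\Omega)$ to $H^{1/2}(\Sigma)$. By the chain rule, $\D_t^{l+1}p-dP[X_{l+1}]$ is a sum of bounded multilinear expressions in $X_1,\dots,X_l\in H^3$, and for $l\geq2$ each of them contains $X_l$ at most once. This replaces the commutator formulas and the estimates for the time derivatives of the normal, the curvature, the potential and the capacity in \cite[Sections 4 and 5]{JL}.

Second, the energy estimate needs no high spatial derivatives. We run it for
\begin{equation}\label{def:FY}
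F_l=1+\|X_l\|_{H^3(\Omega_t)}+\|X_{l+1}\|_{H^{3/2}(\Omega_t)},\qquad\text{with the weight}\quad Y=1+\|h\|_{H^{7/2}(\Gamma)}.
\end{equation}
The functions $\D_t^lp$ and $X_{l+1}\cdot\nu$ solve a $2\times2$ system on $\St$. Its energy $\En_l$ controls $F_l^2$ and satisfies $\frac{d}{dt}\En_l\leq CY^2F_l^2$ for every $l\geq1$. The remaining norms in $\hat E_l$ are recovered afterwards from one elliptic estimate and the vorticity equation, at a stage where all error terms are already bounded.

Third, the regularity of the surface comes from the single inequality
\[
\frac{d}{dt}\Big(\|h\|_{H^{5/2}(\Gamma)}^2+\int_{\St}\nabla_\tau H\cdot\nabla_\tau v_n\Big)\leq-cY^2+C.
\]
It bounds both $\int_0^TY^2\,dt$ and the norm of $h$ which the first observation requires. The integral is a variant of the functional $-\int p\,\Delta_{\St}v_n$ of \cite{JL}, and expresses equipartition of energy (compare \cite{AZ}). Adding the first term allows us to do in one step what takes three successive estimates in \cite[Section 6]{JL}.

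The tools are not new. Smooth dependence on the flow map goes back to Ebin-Marsden \cite{EM}, and analytic dependence on the domain was used for capillary drops in \cite{GP,BG}. The operator $-\Delta_\Sigma\cN$ behind our system is central in \cite{BG,SZ}, and the need for an electric term in the energy was recognized in \cite{JL}. Recursions for Lagrangian time derivatives appear in \cite{ZF}, and recovering space derivatives from time derivatives is classical for hyperbolic problems \cite{DH}. We do not use any result of \cite{JL}.

\textbf{Sections 2} and \textbf{3} contain the notation and the elliptic estimates. In \textbf{Section 4} we study $P$, and in \textbf{Section 5} we derive the system on the boundary. The differential inequality above is proved in \textbf{Section 6} and the energy estimate in \textbf{Section 7}. In \textbf{Section 8} we pass from $\En_l$ to $\hat E_l$, and \textbf{Section 9} concludes the proof.

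\section{Notation and preliminary results}

We call a smooth domain $\Omega$ \emph{admissible} if its height function satisfies $\|h\|_{C^{1,\alpha}}\leq M$ and $\|h\|_{L^\infty}\leq\eta-1/M$. Such domains are uniformly Lipschitz. Thus Stein's extension operator and the trace, Sobolev and Gagliardo-Nirenberg inequalities have uniform constants, and $\Cp(\Omega)$ is bounded from above and below. An admissible domain is \emph{of class $H^m$}, $m\geq3$, if in addition $\|h\|_{H^{m-1/2}(\Gamma)}\leq K$. Constants may depend on $M$, on the indices, and on the bounds $K$ assumed in the statement at hand. For $N\geq1$ we write $A=o(N)$ if $|A|\leq\e N+C_\e$ for every $\e>0$. The symbol $\star$ stands for a product with constant coefficients, and $\omega=\curl v$.

\subsection{The reference domain}
Let $h\mapsto\hat h$ be a linear extension from $\Gamma$ to $\Gamma\times\R$ which is bounded in $C^{1,\alpha}$ and from $H^s$ to $H^{s+1/2}$ for all $s\geq0$. In a chart one may take $\hat h(\cdot,z)=\varphi(z\langle D\rangle)h$, with $\varphi\in C_c^\infty(\R)$ equal to one near zero. Choose $\chi\in C_c^\infty(-\eta,\eta)$ with $\chi(0)=1$ and $(\eta-1/M)\|\chi'\|_{L^\infty}<1$. Define
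\[
\Theta(y+z\nu_\Gamma(y))=y+\big(z+\chi(z)\hat h(y,\delta z)\big)\nu_\Gamma(y),\qquad y\in\Gamma,\ |z|<\eta,
\]
and $\Theta=\id$ elsewhere. For small $\delta=\delta(M)$ the $z$-derivative of the bracket is at least $c>0$. Hence $\Theta$ is a uniformly bi-Lipschitz diffeomorphism of $\R^3$ with $\Theta(G)=\Omega$ and
\[
\|\Theta-\id\|_{C^{1,\alpha}}\leq C,\qquad\|\Theta-\id\|_{H^{s+1/2}(\R^3)}\leq C\|h\|_{H^s(\Gamma)}.
\]
We fix a ball $B_R$ which contains the closed $\eta$-neighborhood of $G$ and a function $\zeta\in C_c^\infty(B_{2R})$ with $\zeta=1$ on $B_R$. We put $\Omega^+=B_{3R}\setminus\overline\Omega$.

We identify a function with its pull-back by $\Theta$. Derivatives in the reference variables are denoted by $\pa$, while $\nabla$, $\Div$, $\curl$ and $\Delta$ act in the physical variables. We write
\[
\|f\|_s=\|f\|_{H^s(\Omega)}\qquad\text{and}\qquad|f|_s=\|f\circ\Theta\|_{H^s(\Gamma)},
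\]
the latter norm being defined by powers of $1-\Delta_\Gamma$. By $a(\pa\Theta)$ we mean any smooth function of the reference point and of the invertible matrix $\pa\Theta$. The normal and the metric of $\Sigma$ are traces of such functions, and
\begin{equation}\label{formH}
B\text{ and }H\text{ are traces of functions of the form }\ a(\pa\Theta)\pa^2\Theta+a(\pa\Theta).
\end{equation}
This holds for any diffeomorphism in place of $\Theta$.

The norm of $H^2(\Sigma)$ in the Main Theorem is defined by the covariant derivative $\bar\nabla$. The Sobolev inequality for $f$ and $|\nabla_\tau f|$, and the bound $C(1+|\pa^2h|)$ for the Christoffel symbols, give
\begin{equation}\label{intrinsic}
\|f\|_{W^{1,4}(\Gamma)}\leq C\|f\|_{H^2(\Sigma)},\qquad|f|_2\leq C(1+\|h\|_{W^{2,4}})\|f\|_{H^2(\Sigma)}.
\end{equation}

\subsection{Functional inequalities}
We use the following standard facts in dimension $n$, see \cite[Section 2.8]{BCD}:
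\begin{align}
\|fg\|_{H^s}&\leq C\|f\|_{H^{s_1}}\|g\|_{H^{s_2}},&&0\leq s\leq\min\{s_1,s_2\},\ \ s_1+s_2-s>\tfrac n2,\label{prod}\\
\|fg\|_{H^s}&\leq C\|f\|_{L^\infty}\|g\|_{H^s}+C\|f\|_{H^{s+\beta}}\|g\|_{C^{-\beta}},&&s>0,\ \beta\geq0.\label{tame}
\end{align}
Here $C^0=L^\infty$, and $C^{-\beta}=B^{-\beta}_{\infty,\infty}\supset H^{n/2-\beta}$ for $\beta>0$. On bounded sets we also have Moser's inequality $\|a(f)\|_{H^s}\leq C(\|f\|_{L^\infty})(1+\|f\|_{H^s})$ for smooth $a$ and $s>0$. By Taylor's formula, $f\mapsto a(f)$ is a smooth map of the algebra $H^s$, $s>n/2$, with derivatives bounded on bounded sets. The same is true in $W^{1,4}$ when $n=3$.

In class $H^m$, pull-back by $\Theta$ is a uniformly bounded isomorphism of $W^{2,4}$ and of $H^s$ for $0\leq s\leq m$. For $s\leq1$ this holds because $\Theta$ is bi-Lipschitz. The other cases follow inductively from the chain rule, since $\pa\Theta$ and its inverse are multipliers of $W^{1,4}$ and of $H^{s-1}$.

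\section{Elliptic estimates for vector fields and functions}

\subsection{Estimates by freezing the coefficients}
The first two lemmas are of a known type, see \cite{ChS,IPTT,SZ}. We prove them in the form we need.

\begin{lemma}\label{lem:curv}
If $\Omega$ is admissible and $s>0$, then $|h|_{s+2}\leq C(1+|H|_s)$.
\end{lemma}

\begin{proof}
In a chart $H=-a^{ij}\pa_{ij}h+a^0$, where the coefficients are smooth functions of $(y,h,\pa h)$ and $a^{ij}$ is uniformly elliptic. Let $\chi,\chi_1$ be cut-off functions in a small disk around $y_0$, with $\chi_1=1$ on the support of $\chi$. Then
\[
a^{ij}(y_0)\pa_{ij}(\chi h)=\chi_1\big(a^{ij}(y_0)-a^{ij}\big)\pa_{ij}(\chi h)-\chi H+b(y,h,\pa h)
\]
with $b$ smooth. The first coefficient on the right is at most $\e$ if the radius is small, and $\pa_{ij}(\chi h)$ is bounded in $C^{\alpha-1}$. So \eqref{tame} with $\beta=1-\alpha$ and Moser's inequality give
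\[
|\chi h|_{s+2}\leq C\e|\chi h|_{s+2}+C_\e(1+|H|_s+|h|_{s+2-\alpha}).
\]
We absorb the first term, sum over a partition of unity and interpolate.
\end{proof}

\begin{lemma}\label{lem:ell}
Let $\Omega$ be of class $H^m$. Smooth functions $u$ and vector fields $\xi$ satisfy
\begin{align}
\|u\|_r&\leq C\big(\|\Delta u\|_{r-2}+|u|_{r-1/2}\big),&&\tfrac52\leq r\leq m,\label{dir}\\
\|\xi\|_{3/2}&\leq C\big(|\xi\cdot\nu|_1+\|\Div\xi\|_{1/2}+\|\curl\xi\|_{1/2}+\|\xi\|_0\big),\label{dc1}\\
\|\xi\|_r&\leq C\big(|\nu\cdot\Delta_\Sigma\xi|_{r-5/2}+\|\Div\xi\|_{r-1}+\|\curl\xi\|_{r-1}+\|\xi\|_0\big),&&3\leq r\leq m.\label{dc2}
\end{align}
If $u$ is defined outside $\Omega$, vanishes on $\Sigma$ and at infinity, and is harmonic outside $B_{2R}$, then for $\frac52\leq r\leq m$
\begin{equation}\label{ext}
\|u\|_{H^r(\Omega^+)}\leq C\|\Delta u\|_{H^{r-2}(\Omega^+)},\qquad\|u\|_{W^{2,4}(\Omega^+)}\leq C\|\Delta u\|_{L^4(\Omega^+)}.
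\end{equation}
\end{lemma}

\begin{proof}
In $\R^3$ and in the half-space $\{x_3>0\}$ these estimates are classical, up to an $L^2$-norm on the right. For vector fields they reduce to the Dirichlet estimate for $\xi_3$, whose Laplacian consists of derivatives of $\Div\xi$ and $\curl\xi$. Indeed, once $\xi_3$ is controlled, so are the horizontal divergence, the horizontal curl and the $x_3$-derivative of $(\xi_1,\xi_2)$.

In general we pull back to $G$, localize to small balls and flatten $\Gamma$ by fixed charts. Freezing the leading coefficients gives the flat problem, up to a linear change of variables. These coefficients are bounded in $C^\alpha$ and in $H^\mu$, where $\mu=m-1$ in the bulk and $\mu=m-\frac32$ on the boundary. In both cases $\mu\geq\frac{n+1}2$, so \eqref{tame} yields
\[
\|fg\|_{H^s}\leq C\|f\|_{L^\infty}\|g\|_{H^s}+C\|f\|_{H^\mu}\|g\|_{H^{s-1/4}},\qquad\tfrac12\leq s\leq\mu.
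\]
Thus freezing costs $\e$ times the $H^r$-norm of the localized unknown, plus $C_\e$ times the $H^{r-1/4}$-norm, where $r=\frac32$ for \eqref{dc1}. The lower order coefficients of the second order operators are bounded in $H^{\mu-1}$. By \eqref{prod}, these terms and the commutators with the cut-off are also controlled by the $H^{r-1/4}$-norm. We absorb, sum and interpolate. For $W^{2,4}$ the argument is the same, the lower order terms being bounded by $C(1+\|\pa^2\Theta\|_{L^4})\|u\|_{W^{1,\infty}}$. Finally, in \eqref{dir} and \eqref{ext} the $L^2$-norm of $u$ is removed by the variational $H^1$-estimate.
\end{proof}

\subsection{The pressure and the curvature}
The next lemma is where the exponent $\alpha>0$ matters most. Recall that $Y=1+|h|_{7/2}$.

\begin{lemma}\label{lem:press}
Let $\Omega$ be admissible, and let $p$ be smooth with $|\Delta p|\leq K$ in $\Omega$ and $p=H-\frac12\rho^2$ on $\Sigma$. Then
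\begin{equation}\label{pY}
\|p\|_2+|B|_{3/2}\leq CY,\qquad Y\leq C(1+\|\nabla^2p\|_0),
\end{equation}
and
\begin{equation}\label{garding}
\int_\Sigma\nabla_\tau H\cdot\nabla_\tau\pa_\nu p\geq cY^2-C.
\end{equation}
If in addition $\|\nabla p\|_k\leq K$ for some $k\geq1$, then $\Omega$ is of class $H^{k+3}$.
\end{lemma}

\begin{proof}
\textbf{Step 1: The parametrization and the potential.} We have $\|\pa^4\Theta\|_{L^2}\leq CY$. Let $f$ be the difference between $\pa\Theta$ and its mollification at scale $\e$, so that $\|f\|_{L^\infty}\leq C\e^\alpha$. The Gagliardo-Nirenberg inequality $\|\pa^jf\|_{L^{6/j}}\leq C\|f\|_{L^\infty}^{1-j/3}\|\pa^3f\|_{L^2}^{j/3}$, $j=1,2$, shows that
\begin{equation}\label{gain}
\|\pa^2\Theta\|_{L^6}=o(Y^{1/3}),\qquad\|\pa^3\Theta\|_{L^3}=o(Y^{2/3}).
\end{equation}
In the reference variables
\begin{equation}\label{lap}
\Delta=g^{ij}\pa_{ij}+a(\pa\Theta)\,\pa^2\Theta\,\pa,
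\end{equation}
where $g^{ij}=a(\pa\Theta)$ is uniformly elliptic and bounded in $C^\alpha$. Hence the $W^{2,q}$-estimate for the Dirichlet problem for $g^{ij}\pa_{ij}$ holds with a uniform constant \cite[Theorem 9.13]{GT}. Moreover $|\pa U|\leq C$ by the $C^{1,\alpha}$-estimate \cite[Section 8.11]{GT}. On $B_{3R}\setminus G$ we obtain
\begin{align*}
\|U\|_{W^{2,6}}&\leq C(1+\|\pa^2\Theta\|_{L^6})=o(Y^{1/3}),\\
\|U\|_{W^{3,3}}&\leq C\big(1+\|\pa^3\Theta\|_{L^3}+\|\pa^2\Theta\|_{L^6}^2+\|U\|_{W^{2,6}}^2\big)=o(Y^{2/3}).
\end{align*}
For the second line we apply the $W^{2,3}$-estimate to the derivatives of $U$ along fields tangent to $\Gamma$, and read the third normal derivative from the equation. Consequently $\rho^2$ has an extension $e$ to $G$ with $\|e\|_{W^{1,6}}=o(Y^{1/3})$ and $\|e\|_{W^{2,3}}=o(Y^{2/3})$.

\textbf{Step 2: The pressure.} By \eqref{formH}, \eqref{gain} and Step 1, both $B$ and the boundary value of $p$ have extensions to $G$ of size $o(Y^{2/3})$ in $W^{1,3}$ and at most $CY$ in $H^2$. In divergence form the equation for $p$ has $C^\alpha$ coefficients and a bounded right-hand side. The $W^{1,q}$-estimate for the Dirichlet problem \cite[Section 5.5]{Mor} therefore gives
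\[
\|p\|_{W^{1,3}(G)}=o(Y^{2/3}),\qquad\text{and so}\qquad\|\pa^2\Theta\,\pa p\|_{L^2(G)}=o(Y).
\]
Now \eqref{lap} and the $W^{2,2}$-estimate give $\|p\|_{H^2(G)}\leq CY$. By the chain rule, $\|p\|_{H^2(G)}$ and $\|\nabla^2p\|_0$ are comparable up to $o(Y)$. Together with Lemma \ref{lem:curv} this yields
\[
Y\leq C\big(1+|p|_{3/2}+|\rho^2|_{3/2}\big)\leq C\|\nabla^2p\|_0+o(Y),
\]
and \eqref{pY} follows.

\textbf{Step 3: The lower bound.} Reilly's identity \cite{Rei} reads
\[
2\int_\Sigma\nabla_\tau p\cdot\nabla_\tau\pa_\nu p=\int_\Omega\big(|\nabla^2p|^2-|\Delta p|^2\big)+\int_\Sigma\big(B(\nabla_\tau p,\nabla_\tau p)+H(\pa_\nu p)^2\big).
\]
By the trace embedding $W^{1,1}(G)\to L^1(\Gamma)$ and H\"older's inequality, the last integral is bounded in absolute value by
\[
C\big\|(1+|\pa^2\Theta|)|\pa p|^2\big\|_{W^{1,1}(G)}=o(Y^{2/3})\,o(Y^{4/3})+o(Y^{1/3})\,o(Y^{2/3})\,Y=o(Y^2).
\]
It remains to replace $\nabla_\tau p$ by $\nabla_\tau H$. Writing the difference as an integral over $\Gamma$ and using the duality of $H^{1/2}$ and $H^{-1/2}$, we find
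\[
\Big|\int_\Sigma\nabla_\tau\rho^2\cdot\nabla_\tau\pa_\nu p\Big|\leq C\|a(\pa\Theta)\pa e\|_{H^1(G)}\|a(\pa\Theta)\pa p\|_{H^1(G)}=o(Y^{2/3})\,Y.
\]
Thus \eqref{garding} follows from \eqref{pY}.

\textbf{Step 4: Higher regularity.} If $\|\nabla p\|_k\leq K$, then by \eqref{pY} the domain is of class $H^4$ and $\|p\|_{k+1}\leq C$. Suppose it is of class $H^m$. Applying \eqref{ext} to $U-\zeta$ gives $|\rho^2|_{m-3/2}\leq C$. Hence $|H|_s\leq C$ for $s=\min\{k+\frac12,m-\frac32\}$, and by Lemma \ref{lem:curv} the domain is of class $H^{\min\{k+3,m+1\}}$. We conclude by iteration.
\end{proof}

For a solution of \eqref{system} we have $-\Delta p=\tr(\nabla v)^2$, so the lemma applies whenever $\nabla v$ is bounded.

\section{Useful formulas}

\subsection{The boundary pressure as a function of the domain}
Let $\Omega$ be of class $H^m$ and let $\xi$ be a small smooth vector field on $\overline\Omega$. We denote by $H(\xi)$ and $\rho(\xi)$ the functions $H$ and $\rho$ of the domain $(\id+\xi)(\Omega)$, composed with $\id+\xi$. They are functions on $\Sigma$, and so is
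\[
P(\xi)=H(\xi)-\tfrac12\rho(\xi)^2.
\]
We write $d^k$ for the $k$th differential at $\xi=0$.

\begin{lemma}\label{lem:smooth}
For $\frac{11}4\leq r\leq m$ the map $P$ extends to a smooth map from a neighborhood of zero in $H^r(\Omega)$ to $H^{r-5/2}(\Gamma)$. For every $k\geq0$
\begin{equation}\label{dk}
\big|d^k\rho[\xi_1,\dots,\xi_k]\big|_{r-3/2}+\big|d^kP[\xi_1,\dots,\xi_k]\big|_{r-5/2}\leq C\|\xi_1\|_r\cdots\|\xi_k\|_r.
\end{equation}
Moreover
\begin{equation}\label{d2}
\big|d^2P[\xi,\xi]\big|_{1/2}\leq C\|\xi\|_{W^{1,\infty}(\Omega)}\|\xi\|_3.
\end{equation}
\end{lemma}

\begin{proof}
We measure $\xi$ in $H^r$ or in $W^{2,4}$, and let $\cA$ be the algebra $H^{r-1}(\Omega^+)$ or $W^{1,4}(\Omega^+)$ accordingly. Extend $\xi$ by Stein's operator and a cut-off to a field supported in $B_R$. Let $u$ be the potential of the deformed domain, composed with $\id+\xi$. Then $u=1$ on $\Sigma$ and $\Div(A\nabla u)=0$ outside $\Omega$, where
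\[
A=\det(I+\nabla\xi)\,(I+\nabla\xi)^{-1}(I+\nabla\xi)^{-T}.
\]
For a field $F\in\cA$ put $\mathcal TF=\nabla w$, where $-\Delta w=\Div(\zeta F)$ outside $\Omega$ and $w$ vanishes on $\Sigma$ and at infinity. By \eqref{ext} the operator $\mathcal T$ is bounded on $\cA$, and $\|\nabla U\|_\cA\leq C$. Since $\nabla u=\nabla U+\mathcal T((A-I)\nabla u)$, we have
\[
\nabla u=\sum_{j\geq0}\big(\mathcal T(A-I)\big)^j\,\nabla U
\]
for $\xi$ in a ball of uniform radius. So $\nabla u\in\cA$ depends smoothly on $\xi$, with uniformly bounded differentials at zero. The same is then true of the capacity $-\frac12\int_\Sigma A\nabla u\cdot\nu$. Therefore $\rho(\xi)$ and $\rho(\xi)^2$ are traces of smooth $\cA$-valued functions of $\xi$ with such bounds.

The function $H(\xi)$ is given by \eqref{formH} with $\Theta+\xi$ in place of $\Theta$. By \eqref{prod} this expression is a smooth map from $H^r(G)$ to $H^{r-2}(G)$. Taking traces proves \eqref{dk}.

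For \eqref{d2} we use the inequality $\|\xi\|_{W^{2,4}}^2\leq C\|\xi\|_{W^{1,\infty}}\|\xi\|_3$. With $\cA=W^{1,4}$ it bounds $d^2(\rho^2)[\xi,\xi]$. Finally, $d^2H[\xi,\xi]$ is the trace of $a\,\pa\xi\,\pa^2\xi+(a\,\pa^2\Theta+a)\,\pa\xi\,\pa\xi$, with $a=a(\pa\Theta)$. Since $\pa^2\Theta$ is bounded in $H^1\subset L^4$, the $H^1(G)$-norm of this function is at most $C\|\xi\|_{W^{1,\infty}}\|\xi\|_3+C\|\xi\|_{W^{2,4}}^2$.
\end{proof}

Only the first differential has to be computed. For a function $\phi$ on $\Sigma$ let $\tilde\phi$ be its harmonic extension to $\Omega$, and set $\cN\phi=\pa_\nu\tilde\phi$. Let $\cN^+\phi$ be $-\pa_\nu$ of the decaying harmonic extension to the exterior. Both operators are symmetric, and their quadratic forms are the Dirichlet integrals of the extensions, which are at most $C|\phi|_{1/2}^2$. We define
\[
\cL\psi=-\Delta_\Sigma\psi-\rho\,\cN^+(\rho\psi).
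\]

\begin{lemma}\label{lem:dP}
With $\xi_n=\xi\cdot\nu$ it holds
\begin{equation}\label{dP}
dP[\xi]=\cL\xi_n+\xi\cdot\nabla_\tau P(0)+(H\rho^2-|B|^2)\xi_n+\frac{\rho^2}{2\Cp(\Omega)}\int_\Sigma|\nabla U|^2\xi_n.
\end{equation}
For $3\leq r\leq m$ we have
\begin{equation}\label{dPell}
\|\xi\|_r\leq C\big(|dP[\xi]|_{r-5/2}+\|\Div\xi\|_{r-1}+\|\curl\xi\|_{r-1}+\|\xi\|_0\big).
\end{equation}
\end{lemma}

\begin{proof}
The tangential part of $\xi$ only reparametrizes $\Sigma$ and contributes $\xi\cdot\nabla_\tau P(0)$. Under the normal variation $\xi_n$, the derivative of $H$ is $-\Delta_\Sigma\xi_n-|B|^2\xi_n$ and that of the capacity is $\frac12\int_\Sigma|\nabla U|^2\xi_n$. The derivative of $U$ is harmonic with boundary value $|\nabla U|\xi_n$, and $\nabla^2U\nu\cdot\nu=H|\nabla U|$ on $\Sigma$. Hence the derivative of the boundary value of $\frac12|\nabla U|^2$ is $|\nabla U|\,\cN^+(|\nabla U|\xi_n)-H|\nabla U|^2\xi_n$. This proves \eqref{dP}.

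We may also write $dH[\xi]=-\nu\cdot\Delta_\Sigma\xi-2B:\nabla_\tau\xi$. By \eqref{prod}, and by \eqref{dk} for $\rho$ with $r-\frac14$ in place of $r$,
\[
|dP[\xi]+\nu\cdot\Delta_\Sigma\xi|_{r-5/2}\leq C|B|_{m-5/2}|\nabla\xi|_{r-7/4}+\big|\rho\,d\rho[\xi]\big|_{r-7/4}\leq C\|\xi\|_{r-1/4}.
\]
So \eqref{dPell} follows from \eqref{dc2} and interpolation.
\end{proof}

\subsection{Material derivatives}
From now on we consider a smooth solution of \eqref{system}. We set $X_j=\D_t^{j-1}v$ and $p_j=\D_t^jp$. Thus $X_1=v$ and $X_2=-\nabla p$.

\begin{lemma}\label{lem:rec}
For $j\geq1$ it holds
\begin{align}
X_{j+2}+\nabla p_j&=R_j:=-\sum_{i=1}^j\binom ji(\nabla X_i)^TX_{j+2-i}&&\text{in }\Omega_t,\label{recR}\\
p_j&=dP[X_j]+S_j&&\text{on }\St.\label{recS}
\end{align}
Here $S_1=0$. For $j\geq2$, $S_j$ is a linear combination of terms $d^kP[X_{i_1},\dots,X_{i_k}]$ with $k\geq2$, while $\Div X_j$ and $\curl X_j$ are sums of terms $\nabla X_{i_1}\star\dots\star\nabla X_{i_k}$ with $k\in\{2,3\}$. In each term the indices are positive and add up to $j$.
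\end{lemma}

\begin{proof}
Fix $t$ and let $\Phi(s):\overline\Omega_t\to\overline\Omega_s$ be the flow of $v$. Then $\Phi(t)=\id$ and $\pa_s^j\Phi(t)=X_j$. The equations \eqref{system} say that
\[
\nabla(p\circ\Phi)=-(\nabla\Phi)^T\pa_s^2\Phi,\qquad\det\nabla\Phi=1,\qquad p\circ\Phi=P(\Phi-\id)\ \text{ on }\St.
\]
We differentiate $j$ times at $s=t$. The claim on the curl follows from $\curl X_2=0$ and from taking the curl of \eqref{recR}, in which the second derivatives of $X_i$ cancel.
\end{proof}

\begin{corollary}\label{cor:ell}
Let $\Omega_t$ be of class $H^m$ and $3\leq r\leq m$. Then
\begin{equation}\label{ellv}
\|v\|_r\leq C\big(|p_1|_{r-5/2}+\|\omega\|_{r-1}+\|v\|_0\big).
\end{equation}
If $j\geq2$, $\|X_j\|_0\leq K$ and $\|X_i\|_r\leq K$ for all $i<j$, then
\begin{equation}\label{ellX}
\|X_j\|_r\leq C\big(1+|p_j|_{r-5/2}\big).
\end{equation}
\end{corollary}

\begin{proof}
Apply \eqref{dPell} and \eqref{recS}. In the second case $|S_j|_{r-5/2}\leq C$ by \eqref{dk}, and $\Div X_j$ and $\curl X_j$ are bounded in the algebra $H^{r-1}$.
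\end{proof}

We also recall the usual vorticity estimate. Since $\D_t\omega=\nabla v\star\nabla v$, the function $\D_t\nabla^k\omega$ is a sum of terms $\nabla^{1+i}v\star\nabla^{1+k-i}v$, $0\leq i\leq k$. The Gagliardo-Nirenberg inequality then gives, for integers $n\geq1$,
\begin{equation}\label{vort}
\frac{d}{dt}\|\omega\|_{n-1}^2\leq C\|\nabla v\|_{L^\infty}\|v\|_n^2.
\end{equation}

\section{Estimation of the error terms}

Recall that $F_l=1+\|X_l\|_3+\|X_{l+1}\|_{3/2}$. In this section we fix a time and $l\geq1$, and assume that
\begin{equation}\label{Hl}\tag{H$_l$}
\Omega_t\text{ is of class }H^3,\qquad\|v\|_{W^{1,\infty}(\Omega_t)}\leq K,\qquad F_j\leq K\quad\text{for }1\leq j<l.
\end{equation}
Then $\nu$ and $\rho$ are bounded in $H^{3/2}(\Gamma)$, so they are multipliers of $H^{1/2}(\Gamma)$ and $H^1(\Gamma)$. By \eqref{pY} we have $\|X_2\|_1\leq CY$ and $Y\leq CF_1$. In particular $Y$ is bounded when $l\geq2$.

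\begin{lemma}\label{lem:err}
Assume \eqref{Hl}. Then
\begin{gather}
|S_l|_{1/2}\leq C,\qquad|p_l|_{1/2}+|S_{l+1}|_{1/2}\leq CF_l,\label{errS}\\
\|X_{l+2}+\nabla\tilde p_l\|_{3/2}+\|\nabla v\star X_{l+1}\|_{3/2}+\|X_{l+2}\|_0\leq CYF_l.\label{errR}
\end{gather}
\end{lemma}

\begin{proof}
The bounds for $S_l$ and $p_l$ follow from \eqref{dk} with $r=3$. We claim that
\begin{equation}\label{claim}
|S_{l+1}|_{1/2}\leq CF_l,\qquad\sum_{i=1}^l\|\nabla X_i\star X_{l+2-i}\|_{3/2}+\|\Div X_{l+2}\|_{1/2}\leq CYF_l.
\end{equation}

Let $l\geq2$. We estimate $S_{l+1}$ by \eqref{dk}. For the other terms we use that $\|\nabla X_i\|_2\leq CF_i$ and that $H^2$ multiplies $H^{3/2}$ and $H^{1/2}$. Thus $\|\nabla X_i\star X_{l+2-i}\|_{3/2}\leq CF_iF_{l+1-i}$. In a term of $\Div X_{l+2}$ the largest index $i$ is at least $2$, and for that factor we use $\|\nabla X_i\|_{1/2}\leq CF_{i-1}$. In this way every term in \eqref{claim} is bounded by a product of factors $F_j$, $1\leq j\leq l$, whose indices add up to $l+1$. As $l+1<2l$, the factor $F_l$ occurs at most once, and \eqref{claim} follows.

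Let $l=1$. Then $S_2=d^2P[v,v]$ is bounded by \eqref{d2}. By \eqref{tame} with $\beta=\frac12$,
\[
\|\nabla v\star X_2\|_{3/2}\leq C\|\nabla v\|_{L^\infty}\|X_2\|_{3/2}+C\|\nabla v\|_2\|X_2\|_1\leq CYF_1.
\]
Applying $\D_t$ to $\Div X_2=\tr(\nabla v)^2$ gives $\Div X_3=3\Div((X_2\cdot\nabla)v)-2\tr(\nabla v)^3$. The first term has just been estimated, and $\|(\nabla v)^3\|_1\leq C\|v\|_2$. This proves \eqref{claim}.

Finally, $u=p_l-\tilde p_l$ vanishes on $\St$, and $\Delta u=\Div R_l-\Div X_{l+2}$ by \eqref{recR}. So \eqref{dir} and \eqref{claim} give $\|u\|_{5/2}\leq CYF_l$. Since $X_{l+2}+\nabla\tilde p_l=R_l-\nabla u$ and $\|\nabla\tilde p_l\|_0\leq C|p_l|_{1/2}$, we obtain \eqref{errR}.
\end{proof}

\begin{lemma}\label{lem:sys}
Assume \eqref{Hl}. On $\St$ the functions $\phi=p_l$ and $\psi=X_{l+1}\cdot\nu$ satisfy $|\phi|_{1/2}+|\psi|_1\leq CF_l$ and
\begin{equation}\label{sys}
\D_t\phi=\cL\psi+f,\qquad\D_t\psi=-\cN\phi+g,\qquad\text{with}\quad|f|_{1/2}+|g|_1\leq CY^2F_l.
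\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{errS} and the trace theorem. Since $\D_t\nu=-(\nabla_\tau v)^T\nu$,
\[
g=(X_{l+2}+\nabla\tilde p_l)\cdot\nu-X_{l+1}\cdot(\nabla_\tau v)^T\nu,
\]
which is controlled by \eqref{errR}. By \eqref{recS} and \eqref{dP},
\[
f=S_{l+1}+X_{l+1}\cdot\nabla_\tau p+(H\rho^2-|B|^2)\psi+\frac{\rho^2}{2\Cp(\Omega_t)}\int_{\St}|\nabla U|^2\psi.
\]
The first and the last term are at most $CF_l$ in $H^{1/2}$. The coefficient in the third term is at most $CY^2$ in $H^{3/2}$ by \eqref{pY}. For the second term we use $\nabla p=-X_2$ and the embeddings $H^{1/2}\subset L^3$ and $H^1\subset L^6$, which give
\[
\|X_{l+1}\star X_2\|_1\leq C\|X_{l+1}\|_{3/2}\|X_2\|_1+C\|X_{l+1}\|_1\|X_2\|_{3/2}\leq CYF_l.
\]
Indeed, the two products coincide if $l=1$, and $\|X_2\|_{3/2}\leq K$ if $l\geq2$.
\end{proof}

\section{First regularity estimates}

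We now show that \eqref{apriori} implies (H$_1$) and that $Y^2$ is integrable in time.

\begin{proposition}\label{prop:first}
Assume \eqref{apriori}. There is $C=C(M,\hat E_1(0))$ such that
\[
\sup_{t<T}\|v\|_{W^{1,\infty}(\Omega_t)}\leq C\qquad\text{and}\qquad\sup_{t<T}|h|_{5/2}^2+\int_0^TY^2\,dt\leq C(1+T).
\]
\end{proposition}

\begin{proof}
The derivative of $\frac12\|v\|_0^2$ is $-\int_{\St}p\,v_n$, and that of $\operatorname{Area}(\St)+Q/\Cp(\Omega_t)$ is $\int_{\St}p\,v_n$. Hence $\|v\|_0\leq C$, and the first claim follows from $|\nabla v|\leq M$.

Let $Z=1+|h|_3$. By interpolation $Z=o(Y)$, and the Gagliardo-Nirenberg inequality gives $\|h\|_{W^{2,4}}^2\leq CZ$. Together with \eqref{intrinsic} we thus have on $\St$
\begin{equation}\label{Zb}
\|B\|_{L^4}^2+\|\bar\nabla B\|_{L^2}+|v_n|_2\leq CZ,\qquad\|v_n\|_{L^\infty}+\|\nabla_\tau v_n\|_{L^4}+\|\bar\nabla^2v_n\|_{L^2}\leq C.
\end{equation}
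The height function satisfies $\pa_th=v_n/(\nu\cdot\nu_\Gamma)$, and $1/(\nu\cdot\nu_\Gamma)$ is a smooth function of $(y,h,\pa h)$. By \eqref{tame} and Moser's inequality,
\begin{equation}\label{ht}
|\pa_th|_2\leq CZ,\qquad\text{and so}\qquad\frac{d}{dt}|h|_{5/2}^2\leq2|h|_3|\pa_th|_2\leq CZ^2.
\end{equation}

Let $v_\tau=v-v_n\nu$, and let $\pa_t^\perp=\D_t-v_\tau\cdot\nabla_\tau$ be the time derivative along the normal motion. From the variation of $H$, the Euler equation and $\D_t\nu=-\nabla_\tau v_n+Bv_\tau$ we get
\[
\pa_t^\perp H=-\Delta_{\St}v_n-|B|^2v_n,\qquad\pa_t^\perp v_n=-\pa_\nu p+w,\qquad w=B(v_\tau,v_\tau)-2v_\tau\cdot\nabla_\tau v_n.
\]
Since $|\bar\nabla v_\tau|\leq C(1+|B|)$, \eqref{Zb} gives $\|\pa_t^\perp H\|_{L^2}+\|\nabla_\tau w\|_{L^2}\leq CZ$. Now consider
\[
I(t)=\int_{\St}\nabla_\tau H\cdot\nabla_\tau v_n=-\int_{\St}H\,\Delta_{\St}v_n.
\]
The metric has derivative $2v_nB$ along the normal motion. Therefore
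\begin{align*}
I'(t)&\leq-\int_{\St}\pa_t^\perp H\,\Delta_{\St}v_n+\int_{\St}\nabla_\tau H\cdot\nabla_\tau(w-\pa_\nu p)+C\int_{\St}|B||\nabla_\tau H||\nabla_\tau v_n|\\
&\leq-\int_{\St}\nabla_\tau H\cdot\nabla_\tau\pa_\nu p+CZ^2.
\end{align*}
By \eqref{garding}, \eqref{ht} and $Z=o(Y)$ we arrive at
\[
\frac{d}{dt}\big(|h|_{5/2}^2+I\big)\leq-cY^2+C.
\]
Moreover $|I|\leq C\|H\|_{L^2}\leq\frac12|h|_{5/2}^2+C$, and $|h_0|_{5/2}^2\leq Y(0)^2\leq C(1+\hat E_1(0))$ by \eqref{pY}. Integration in time finishes the proof.
\end{proof}

\section{Energy estimates}

With $\phi$ and $\psi$ as in Lemma \ref{lem:sys}, we define the energy of order $l\geq1$ by
\[
\En_l(t)=\int_{\St}\big(\phi\,\cN\phi+\psi\,\cL\psi\big)+\|\omega\|_2^2.
\]

\begin{proposition}\label{prop:energy}
Assume \eqref{Hl}. Then $|\En_l|\leq CF_l^2$ and $\frac{d}{dt}\En_l\leq CY^2F_l^2$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{lem:sys}. By the transport theorem, $[\D_t,\nabla]=-(\nabla v)^T\nabla$ and Green's formula,
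\[
\frac{d}{dt}\int_{\St}\phi\,\cN\phi=\frac{d}{dt}\int_{\Omega_t}|\nabla\tilde\phi|^2=2\int_{\St}\D_t\phi\,\cN\phi+O(|\phi|_{1/2}^2).
\]
The same formula holds for $\cN^+$ and $\rho\psi$, as we see by extending $v$ to a compactly supported Lipschitz field. Likewise
\[
\frac{d}{dt}\int_{\St}|\nabla_\tau\psi|^2=-2\int_{\St}\D_t\psi\,\Delta_{\St}\psi+O(|\psi|_1^2).
\]
Together with \eqref{vort} these give
\[
\frac{d}{dt}\En_l\leq2\int_{\St}\big(\D_t\phi\,\cN\phi+\D_t\psi\,\cL\psi\big)-2\int_{\St}\psi\,\D_t\rho\;\cN^+(\rho\psi)+CF_l^2.
\]
When we insert \eqref{sys}, the terms $\pm\cL\psi\,\cN\phi$ cancel. The first integral is then at most
\[
C|f|_{1/2}|\phi|_{1/2}+C|g|_1|\psi|_1\leq CY^2F_l^2.
\]
Since $\D_t\rho=d\rho[v]$, \eqref{dk} gives $|\D_t\rho|_{3/2}\leq CF_1$. So the second integral is bounded by $CF_1|\psi|_{1/2}^2\leq CF_1\|X_{l+1}\|_1^2$. This is at most $CF_1Y^2$ if $l=1$, and at most $CF_l^2$ if $l\geq2$.
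\end{proof}

\section{Higher regularity estimates}

We first show that the energy controls $F_l$.

\begin{proposition}\label{prop:coer}
Assume \eqref{Hl}. There are constants $C$ and $C_0$ such that $F_l^2\leq C(C_0+\En_l)$.
\end{proposition}

\begin{proof}
We have $\|X_l\|_0\leq C$ by \eqref{Hl}. We also have
\[
\|X_{l+1}\|_0\leq C\qquad\text{and}\qquad\|\Div X_{l+1}\|_{1/2}+\|\curl X_{l+1}\|_{1/2}=o(F_l).
\]
For $l\geq2$ this follows from \eqref{errR} at level $l-1$, because $\nabla\tilde p_{l-1}$ has no divergence and no curl. For $l=1$ it follows from $\|\nabla p\|_0\leq C(1+|P(0)|_{1/2})\leq C$, from $\curl X_2=0$ and from $\|\Div X_2\|_1\leq C\|v\|_2=o(F_1)$. Hence \eqref{dc1} and Corollary \ref{cor:ell} with $r=3$ give
\[
F_l\leq C\big(|\phi|_{1/2}+|\psi|_1+\|\omega\|_2\big)+o(F_l).
\]
By the definition of $\En_l$,
\[
|\phi|_{1/2}^2+|\psi|_1^2+\|\omega\|_2^2\leq C\En_l+C'\big(|\phi|_0^2+|\psi|_{1/2}^2\big).
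\]
The last two terms are of lower order. Indeed, $\phi=dP[X_l]+S_l$, so \eqref{dk}, \eqref{errS} and interpolation give $|\phi|_0\leq C(1+\|X_l\|_{11/4})=o(F_l)$. Similarly $|\psi|_{1/2}\leq C\|X_{l+1}\|_1=o(F_l)$.
\end{proof}

Next we recover the spatial derivatives. Note that $F_l^2\leq C(1+\hat E_l)$, and that $\hat E_j\leq C\hat E_l$ for $j\leq l$.

\begin{proposition}\label{prop:space}
Assume that \eqref{Hl} and $F_l\leq K$ hold on $[0,T)$. If $l\geq2$, assume also $\hat E_{l-1}\leq K$ on $[0,T)$. Then $\hat E_l\leq C$ on $[0,T)$, where $C$ depends on $M$, $K$, $l$, $\hat E_l(0)$ and $\max\{T,1\}$.
\end{proposition}

\begin{proof}
Put $r_j=\frac32(l+2-j)$ and $n=\lfloor r_1\rfloor$, so that
\[
\hat E_l=\sum_{j=2}^{l+2}\|X_j\|_{r_j}^2+\|v\|_n^2.
\]
By assumption and \eqref{errR}, $\|X_j\|_{r_j}\leq C$ for $j=l,l+1,l+2$. This settles the case $l=1$. For $l\geq2$ the bound on $\hat E_{l-1}$ gives
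\begin{equation}\label{known}
\|X_i\|_{r_{i+1}}\leq C\quad\text{for }2\leq i\leq l+1,\qquad\|X_1\|_{r_2-1/2}\leq C.
\end{equation}
In particular $\|\nabla p\|_{r_3}\leq C$, and $\Omega_t$ is of class $H^{r_1}$ by Lemma \ref{lem:press}.

Let $1\leq j\leq l-1$. By \eqref{known} all factors in $R_j$ are bounded in $H^{r_{j+2}}$, and by \eqref{Hl} the factors $\nabla X_i$ are also bounded in $H^2$. Thus $\|R_j\|_{r_{j+2}}\leq C$ by \eqref{prod}. Moreover $|p_j|_{1/2}\leq C$ by \eqref{errS}. Since $r_{j+2}=r_j-3$, \eqref{recR} and the trace theorem yield
\begin{equation}\label{step}
|p_j|_{r_j-5/2}\leq C\big(1+\|X_{j+2}\|_{r_{j+2}}\big).
\end{equation}

For $3\leq j\leq l-1$ the fields $X_1,\dots,X_{j-1}$ are bounded in $H^{r_j}$ by \eqref{known}. Using \eqref{ellX} and \eqref{step} in decreasing order of $j$, we get $\|X_j\|_{r_j}\leq C$ for all $j\geq3$. Next, \eqref{ellv} and \eqref{step} with $j=1$ give
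\[
\|v\|_n\leq C(1+\|\omega\|_{n-1}),
\]
so $\|v\|_n\leq C$ by \eqref{vort} and Gronwall's lemma. Only $j=2$ is left, and only if $l\geq3$. As $n\geq r_2$, the field $X_1$ is now bounded in $H^{r_2}$, and \eqref{ellX} and \eqref{step} apply once more.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[\textbf{Proof of the Main Theorem}]
Assume \eqref{apriori}. We argue by induction over $l\geq1$, supposing when $l\geq2$ that $\hat E_{l-1}\leq C_{l-1}$. By this and Proposition \ref{prop:first}, the condition \eqref{Hl} holds on $[0,T)$. Propositions \ref{prop:energy} and \ref{prop:coer} give
\[
\frac{d}{dt}(C_0+\En_l)\leq CY^2(C_0+\En_l),\qquad\En_l(0)\leq C(1+\hat E_l(0)).
\]
Since $\int_0^TY^2\,dt\leq C(1+T)$, Gronwall's lemma bounds $\En_l$, and hence $F_l$. Proposition \ref{prop:space} then bounds $\hat E_l$. The constants depend only on $M$, $l$, $\hat E_l(0)$ and $\max\{T,1\}$.

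It follows that all $X_j$ are bounded in all Sobolev spaces. By Lemma \ref{lem:press} and Lemma \ref{lem:rec}, so are $h$ and all $p_j$. Therefore the flow map, the velocity and the pressure extend smoothly to $t=T$, and $\Omega_T$ is a smooth admissible domain.

We deduce the second claim from the first. From now on constants depend only on the four quantities listed in that claim. Let $\lambda(t)$ be the sum of the three norms in the definition of $\Lambda_T$.

At $t=0$, Lemma \ref{lem:curv} with $s=1$ bounds $|h_0|_3$. Then \eqref{intrinsic} bounds $|H|_2$, and Lemma \ref{lem:curv} bounds $|h_0|_4$. Hence $|p|_2\leq C$ by \eqref{dk} with $k=0$, and $\|p\|_{5/2}\leq C$ by \eqref{dir}. So $F_1(0)\leq C$, and $\hat E_1(0)\leq C$ by \eqref{errR}. We also have $\lambda(0)\leq\lambda_0$ for a constant $\lambda_0$.

Set $M=\lambda_0+1+2/\sigma_0$. Let $T_*$ be the largest time in $(0,\min\{T,1\}]$ such that $\St$ is a graph over $\Gamma$ and \eqref{apriori} holds on $[0,T_*)$. On this interval $\hat E_1\leq C$ by the first claim. By Lemma \ref{lem:press} and \eqref{ht} we then have
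\[
|h|_4+|\pa_th|_2\leq C,\qquad\|v\circ\Theta\|_{H^3(G)}+\|\pa_t(v\circ\Theta)\|_{L^2(G)}\leq C,
\]
where we used $\pa_t(v\circ\Theta)=-\nabla p+\nabla v\,(\pa_t\Theta-v)$. By interpolation, the pair $(h,v\circ\Theta)$ stays within $Ct^{1/12}$ of its initial value in $H^{7/2}(\Gamma)\times H^{11/4}(G)$. The first space embeds in $C^2(\Gamma)$. The second embeds in $C^1(\overline G)$ and has traces in $H^2(\Gamma)$. Thus $\lambda$ is a Lipschitz function of this pair on bounded sets of admissible pairs, and for $t<T_*$
\[
\lambda(t)\leq\lambda_0+Ct^{1/12},\qquad\eta-\|h(\cdot,t)\|_{L^\infty}\geq\sigma_0-Ct^{1/12}.
\]
Choose $T_0\in(0,1]$ with $CT_0^{1/12}\leq\frac14\min\{1,\sigma_0\}$. If $T_*<\min\{T,T_0\}$, then both inequalities in \eqref{apriori} are strict up to time $T_*$. By continuity they and the graph representation persist a little longer, which contradicts the choice of $T_*$. Hence $T_*\geq\min\{T,T_0\}$.
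\end{proof}

\end{document}
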